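\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\degen}{\rightsquigarrow}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bl}{Bl}

\newtheorem{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Toric degenerations of limits of Hirzebruch surfaces]
{Toric Degenerations of Orbifold Limits of Hirzebruch Surfaces}
\author{Claude}
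\date{Autonomous unpublished manuscript}

\begin{abstract}
Z\'u\~niga has stated that every degeneration of a Hirzebruch surface $\ff_k$ with Wahl singularities is the general fiber of a $\qq$-Gorenstein family with toric central fiber. We give a short proof for $k\neq1$, and for $k=1$ outside one explicit class of blow-ups. It computes a Newton--Okounkov polygon, which turns out to be a triangle with one corner removed. We also show that the exception cannot be dropped: the statement is false for an explicit degeneration of $\ff_1$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

One way to organize the singular limits of a rational surface is to degenerate them further, until they become toric. The model is the projective plane. Building on work of B\u adescu \cite{B86} and Manetti \cite{Man91}, Hacking and Prokhorov showed that its limits with quotient singularities are the partial smoothings of the planes $\pp(a^2,b^2,c^2)$ with $a^2+b^2+c^2=3abc$ \cite{HP10}.

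For other del Pezzo surfaces, Urz\'ua and Z\'u\~niga constructed toric degenerations by local operations called slides \cite{UZ25}. Peng studied the degenerations induced by log canonical places of nodal anticanonical curves \cite{P25}. Moraga and Z\'u\~niga recently proved that klt Fano limits of del Pezzo surfaces have toric degenerations outside a bounded family \cite{MZ26}. The limits of Hirzebruch surfaces need not be Fano, and they are the subject of \cite{Z26}.

We follow the terminology of that paper. A \emph{$W$-surface} is a proper flat family $(X\subset\cX)\to(0\in\mathbb{D})$ over a curve germ such that $K_{\cX}$ is $\qq$-Cartier, the central fiber $X$ is a normal projective surface with at most Wahl singularities, and the other fibers are smooth. When these fibers are isomorphic to $\ff_k$, the main theorem of \cite{Z26}, Theorem~1 there, asserts the following.
\begin{itemize}
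\item[$(*)$] There is a $\qq$-Gorenstein deformation $\cX'\to\mathbb{D}$ with $\cX'_t\cong X$ for all $t\neq0$ and with $\cX'_0$ a toric surface.
\end{itemize}
Here, as in \cite{Z26}, toric surfaces are normal. Our aim is a simpler proof of $(*)$. \emph{We do not prove it for every $X$, because in that generality it is false.} We prove it with one exception, and give a counterexample inside the excepted class.

\subsection{Toric degenerations}
We say that $X$ is \emph{of type $(\ddagger)$} if it is not toric and $X\cong\Bl_Q\bar X$, where $\rho(\bar X)=1$ and $Q$ is a smooth point with finite $\Aut(\bar X)$-orbit.

\begin{introthm}\label{thm:main}
Let $(X\subset\cX)\to(0\in\mathbb{D})$ be a $W$-surface with general fiber $\ff_k$. If $X$ is not of type $(\ddagger)$, then $(*)$ holds, with a toric surface that has at most Wahl singularities.
\end{introthm}

The second theorem locates the exception.

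\begin{introthm}\label{thm:exception}
In the same setting, suppose that $X=\Bl_Q\bar X$ is of type $(\ddagger)$. Then $k=1$, the divisor $-K_X$ is not nef, and $\bar X$ is a non-toric degeneration of $\pp^2$. The point $Q$ lies on the image of a reducible fiber of any ruling of the minimal resolution of $\bar X$. Moving $Q$ to a general point gives an equisingular deformation of $X$ that satisfies $(*)$.
\end{introthm}

Thus $(*)$ is true for every $k\neq1$, and whenever $-K_X$ is nef. In the language of \cite[Definition~3.10]{Z26}, the surfaces of type $(\ddagger)$ are among those of type $(\dagger)$ with non-toric $\bar X$. That case is not worked out in \cite{Z26}; it is referred to the computation for toric $\bar X$. So Theorem~\ref{thm:main} contains all the cases of \cite[Theorem~3.12 and Proposition~3.14]{Z26}.

\subsection{A counterexample}

\begin{introthm}\label{thm:counter}
Let $x,y,z,w$ have weights $4,29,985,28561$, and let $X$ be the blow-up of
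\[
\bar X=\{xw=y^{985}+z^{29}\}\subset\pp(4,29,985,28561)
\]
at the smooth point $Q=\{x=w=0\}$. Then $X$ is the central fiber of a $W$-surface with general fiber $\ff_1$, and $(*)$ fails for $X$.
\end{introthm}

The same surface has no log canonical anticanonical divisor, see Remark~\ref{rem:complement}. Hence \cite[Theorem~3.5]{Z26}, on which the proof in that paper rests, also fails as stated. We do not decide whether $(*)$ fails for every surface of type $(\ddagger)$.

\subsection{The method and its sources}
We contract a $K_X$-negative curve, obtaining $X\to\bar X$ with $\rho(\bar X)=1$. For a suitable flag, the Newton--Okounkov polygon of $\bar X$ is a triangle. Passing from $\bar X$ to $X$ removes a corner, and Anderson's theorem \cite{And13} gives the toric degeneration. The $\qq$-Gorenstein condition is automatic, since the Picard rank does not change. The proof of Theorem~\ref{thm:main} uses no complements, complexity or slides, and neither the classification of \cite{HP10} nor any result of \cite{Z26}.

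Several ingredients have earlier sources. The analysis of a ruling through $|-K|$ comes from \cite{Man91} and \cite{HP10}. Lemma~\ref{lem:contraction} is an elementary version of the description of the extremal neighborhoods $k1A$ and $k2A$ \cite{KM92,HTU17}. Lemma~\ref{lem:cut} is the monomial form of a slide \cite{UZ25}, or of a mutation \cite{ACGK12}. Valuations are used to produce toric degenerations of Fano surfaces in \cite{P25,MZ26}. Blowing up a moving point is the approach of \cite{Z26} to type $(\dagger)$. The obstruction in Theorem~\ref{thm:counter} was suggested by Kawamata's theorem on divisorial contractions to terminal quotient singularities \cite{Kaw96}.

\subsection*{Organization of the paper}
Section~\ref{sec:prelim} contains the preliminaries. Section~\ref{sec:triangle} describes the contraction and finds the triangle. Theorems~\ref{thm:main} and~\ref{thm:exception} are proved in Section~\ref{sec:toric}, and Theorem~\ref{thm:counter} in Section~\ref{sec:counter}.

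\section{Preliminaries}\label{sec:prelim}

We work over $\cc$. Surfaces are normal and projective unless we say otherwise.

\subsection{Degenerations}
We write $X\degen X'$ if there is a flat projective family over a smooth pointed algebraic curve $0\in D$ that has central fiber $X'$ and is isomorphic to $X\times(D\setminus0)$ away from $0$.

\begin{lemma}\label{lem:families}
Let $X,X',X''$ be rational surfaces with quotient singularities.
\begin{enumerate}
\item If a proper flat family over a disk has central fiber $X'$ and all other fibers isomorphic to $X$, then $X\degen X'$.
\item If $X\degen X'$ and $X'\degen X''$, then $X\degen X''$.
\item If $X\degen X'$ and $\rho(X)=\rho(X')$, then the family is $\qq$-Gorenstein.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $H^2(\oo_{X'})=0$, line bundles on $X'$ extend to an analytic or \'etale neighborhood of the central fiber.

For (1), embed $X'$ by the complete linear system of a very ample bundle without higher cohomology. The bundle and its sections extend, giving a map from a smaller disk to the Hilbert scheme. As $\operatorname{Pic}X$ is countable, uncountably many points of the disk map to one $\operatorname{PGL}$-orbit, that of an embedding of $X$ of the same kind. Hence $[X']$ lies in the closure of this orbit. Choose a curve through $[X']$ whose general point is in the orbit. It lifts generically to the group after a finite base change, so $X\degen X'$. Applying the argument twice gives (2), because an orbit closure is closed and invariant.

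For (3), extend a basis of $\operatorname{Pic}(X')_\qq$. Its intersection matrix is nondegenerate and constant in the family, so the extensions span the rational class group of the generic fiber. The canonical divisor of the total space is thus $\qq$-linearly equivalent to a combination of them plus a vertical divisor. The fibers are integral, so vertical divisors are Cartier.
\end{proof}

\subsection{Flag valuations}
A \emph{flag} over $X$ is a smooth curve $E$ on a smooth projective surface birational to $X$, with a point $q\in E$. If $s$ is a local equation of $E$ at $q$, put
\[
\nu(f)=\bigl(j,\ \ord_q(s^{-j}f)|_E\bigr)\in\zz^2,\qquad j=\ord_Ef .
\]
This is a valuation for the lexicographic order. For a space $V$ of rational functions, $\nu(V)$ denotes the set of values of its nonzero elements. Two functions with the same value have a linear combination that is zero or has larger value, so $\dim V=\#\nu(V)$ for finite-dimensional $V$.

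\begin{theorem}[{\cite[Theorem~1 and Proposition~5.1]{And13}}]\label{thm:anderson}
Let $L$ be a very ample divisor on $X$. Suppose there is a lattice polygon $\Pi$ with $\nu(H^0(X,mL))=m\Pi\cap\zz^2$ for all $m\geq1$. Then $X\degen X_\Pi$, where $X_\Pi$ is the toric surface of $\Pi$.
\end{theorem}

This is the case of Anderson's theorem in which the value semigroup consists of all lattice points of the cone over $\Pi$. For polygons, that semigroup is generated in degree one.

Now suppose that the flag is torus invariant on a toric surface, with character lattice $M$ and dual lattice $N$. Then $\nu$ identifies $M$ with $\zz^2$, and $\nu(f)$ is the least exponent of the Laurent polynomial $f$. Let $u\in N$ be the primitive generator of a ray, with divisor $D_u$. Let $\eta$ be the positive generator of $u^\perp\cap M$, and let $v$ be the multiplicity at the point $\{\lambda\chi^\eta=1\}$ of $D_u$, where $\lambda\in\cc^*$.

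\begin{lemma}\label{lem:cut}
Let $\beta\in N$ satisfy $n:=-\beta(\eta)>0$, and let $a,c\in\zz$. The values $\nu(f)$ of the Laurent polynomials $f$ that are supported in $\{\beta\geq c\}$ and have $v(f)\geq a$ are exactly the $p\in M$ with
\[
\beta(p)\geq c,\qquad \beta(p)+n\,u(p)\geq c+na .
\]
Such a value is attained by $h_p=\chi^p(1-\lambda\chi^\eta)^{\max\{0,\,a-u(p)\}}$.
\end{lemma}

\begin{proof}
Write $f=\sum f_j$, where $f_j$ collects the exponents with $u=j$. Then $v(f)\geq a$ if and only if $(1-\lambda\chi^\eta)^{a-j}$ divides $f_j$ for every $j<a$. Let $p=\nu(f)$ and $j=u(p)$. If $j\geq a$, the second inequality follows from the first. If $j<a$, then $f_j$ has least exponent $p$, so by divisibility it has an exponent $p+l\eta$ with $l\geq a-j$. Hence $c\leq\beta(p)-n(a-j)$. Conversely, the two inequalities say that $h_p$ is supported in $\{\beta\geq c\}$, and clearly $v(h_p)\geq a$ and $\nu(h_p)=p$.
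\end{proof}

The same proof works for power series on an affine toric surface, if the rays of $E$ and $D_u$ are interior to its cone. Each $f_j$ is then still a polynomial.

\subsection{Wahl singularities}
The minimal resolution of the Wahl singularity $\frac1{n^2}(1,na-1)$ is a chain of curves $E_1,\dots,E_r$ with $E_i^2=-e_i\leq-2$. Let $\alpha_i\in(0,1)$ be their log discrepancies, and put $\alpha_0=\alpha_{r+1}=1$. Then
\begin{equation}\label{eq:wahl}
\sum_i(e_i-3)=1,\qquad e_i\alpha_i=\alpha_{i-1}+\alpha_{i+1},\qquad \alpha_1+\alpha_r=1 .
\end{equation}
The first identity follows from the recursive construction of Wahl chains from $[4]$, see \cite[Section~2]{HP10}. The second is adjunction, and it shows that the sequence $(\alpha_i)$ is convex. The third holds because the end values are $a/n$ and $(n-a)/n$.

\begin{lemma}\label{lem:wahl}
For a Wahl chain the following hold.
\begin{enumerate}
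\item If $1<i<r$, then $\alpha_i<1/(e_i-1)$.
\item If the chain begins with exactly $l\geq0$ curves of square $-2$, then $1-\alpha_1\geq1/(l+2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If one of $\alpha_{i\pm1}$ is at most $\alpha_i$, then $e_i\alpha_i<\alpha_i+1$. Otherwise convexity gives $e_i\alpha_i\leq\alpha_1+\alpha_r=1$.

(2) Put $\delta=1-\alpha_1=\alpha_r$, so that $\alpha_j=1-j\delta$ for $j\leq l+1$. If $\delta<1/(l+2)$, then $\alpha_{l+1}>\delta$ and
$\alpha_{l+2}\geq3\alpha_{l+1}-\alpha_l=2\alpha_{l+1}-\delta>\alpha_{l+1}$.
By convexity $\alpha_r\geq\alpha_{l+1}>\delta$, a contradiction.
\end{proof}

Let $X$ be the central fiber of a $W$-surface with general fiber $\ff_k$. Semicontinuity gives $h^0(X,-K_X)\geq h^0(\ff_k,-K_{\ff_k})\geq9$. The surface $X$ is rational \cite{B86}. On a rational surface with T-singularities, Noether's formula reads $K^2+\rho+\sum\mu_P=10$, and the Milnor number $\mu_P$ vanishes exactly at the Wahl points \cite[Section~2]{HP10}. Hence $\rho(X)=2$.

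\section{The extremal contraction and its target}\label{sec:triangle}

\subsection{The contraction}
Let $X$ be as in the last paragraph, and assume that it is singular. Since $K_X$ is not nef, there is a contraction $\psi\colon X\to\bar X$ of a $K_X$-negative extremal ray.

\begin{lemma}\label{lem:contraction}
The morphism $\psi$ is birational. If it contracts the curve $\Gamma$ to the point $Q$, then one of the following holds.
\begin{enumerate}
\item[(i)] The point $Q$ is smooth and $\psi$ is its blow-up.
\item[(ii)] The point $Q$ is a cyclic quotient singularity that is not Du Val. Its analytic germ has a toric structure and a toric resolution with an exceptional curve $D_u$, such that $\ord_\Gamma$ is either $\ord_{D_u}$ or the multiplicity at a non-fixed point of $D_u$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\psi$ is birational, let $\Gamma$ be the contracted curve. If $\Gamma$ lies in the smooth locus, we are in case (i), so assume that it does not. If $\bar X$ is a curve, let $\Gamma$ be the support of a fiber through a singular point; it is irreducible because $\psi$ is extremal. On the minimal resolution $\phi\colon Y\to X$, the strict transform $\hat\Gamma$ has $\hat\Gamma^2<0$ and $K_Y\cdot\hat\Gamma<0$. So it is a $(-1)$-curve.

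The curve $\phi^{-1}(\Gamma)$ is a fiber of a ruling, or the preimage of a rational singularity or smooth point. It is therefore a normal crossing tree of smooth rational curves, and it remains one when $(-1)$-curves are contracted. In particular, \emph{at each stage a component with three neighbors has square at most $-2$}. So $\hat\Gamma$ meets one or two Wahl chains, each of them once.

Suppose it meets two, in the curves $E_i$ and $E'_j$. The inequality $K_X\cdot\Gamma<0$ says that $\alpha_i+\alpha'_j>1$. We claim that both curves are ends of their chains. Assume that $E_i$ is not. After contracting $\hat\Gamma$ it has three neighbors, so $e_i\geq3$, and $\alpha_i<\frac12$ by Lemma~\ref{lem:wahl}(1). The same cannot hold for $E'_j$, so we may assume $j=1$. Now contract $\hat\Gamma$ and the $l$ initial $(-2)$-curves of the second chain. The curve $E_i$ still has three neighbors, so $e_i-l-1\geq2$. Lemma~\ref{lem:wahl} gives $\alpha_i<1/(l+2)\leq1-\alpha'_1$, a contradiction.

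Thus we obtain a chain $Z'$: it is $\phi^{-1}(\Gamma)$ if there are two Wahl chains, and the result of contracting $\hat\Gamma$ if there is one. In both cases \eqref{eq:wahl} gives $\sum_{C\subset Z'}(-C^2-3)=0$. In a chain of length at least two, contracting an inner $(-1)$-curve preserves this sum, and contracting a $(-1)$-curve at an end raises it by one. So $Z'$ cannot be contracted to $[0]$, to $[1]$, or to $[2,\dots,2]$. Hence $\psi$ is birational, and $Q$ is a cyclic quotient singularity that is not Du Val.

Finally, attach a general transversal curve germ to each end of $Z'$. The passage to the minimal resolution of $Q$ contracts curves to nodes of the extended chain. On the minimal resolution, such an extended chain is the toric boundary in suitable analytic coordinates \cite[Section~3.3]{Kol13}. So the resolution containing $Z'$ is toric, which proves (ii).
\end{proof}

In both cases $\bar X$ satisfies the following condition.
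\begin{itemize}
\item[(H)] The surface $\bar X$ is rational and singular, its singularities are cyclic quotients that are not Du Val, $\rho(\bar X)=1$, and $h^0(\bar X,-K_{\bar X})\geq9$.
\end{itemize}

\subsection{A toric model}
Let $\bar X$ satisfy (H), and fix a ruling of its minimal resolution $\bar Y$. In this subsection, \emph{exceptional} means contracted by $\bar Y\to\bar X$.

\begin{proposition}\label{prop:model}
The following hold.
\begin{enumerate}
\item Exactly one exceptional curve $\sigma$ is horizontal, and it is a section. Each fiber has exactly one non-exceptional component. Each reducible fiber has an exceptional component that meets $\sigma$, and at most two fibers are reducible.
\item Choose distinct fibers $\Phi_1,\Phi_2$ that include the reducible ones, and let $C_i\subset\Phi_i$ be the non-exceptional component. Either
\begin{itemize}
\item[(I)] $\sigma\cup\Phi_i$ is a chain with $\sigma$ at one end, or
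\item[(II)] it is obtained from such a chain by blowing up a point of an inner component that is not a node, and $C_i$ is the resulting curve.
\end{itemize}
\item Let $\bar Y\to T$ contract the $C_i$ of type {\rm(II)}, and let the chain $Z$ be the image of $\sigma\cup\Phi_1\cup\Phi_2$, with ends $G_1,G_2$. Then $T$ is toric with boundary $Z+B$, where $B$ is a section with $B^2>0$. We may take $B$ through any given point of $G_1\cup G_2$ that is not a node of $Z$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) All discrepancies of $\bar Y\to\bar X$ are negative. Hence $h^0(-K_{\bar Y})\geq9$, and every $D\in|-K_{\bar Y}|$ contains all exceptional curves. Let $F$ be a general fiber and $\Sigma$ the sum of the horizontal exceptional curves. Then $\Sigma\neq0$ because $\rho(\bar X)=1$, and $\Sigma\cdot F\leq D\cdot F=2$. If equality holds, then $|D-\Sigma|$ is a vertical system of dimension at least $8$, so its moving part consists of at least $8$ fibers. For a component $\sigma$ of $\Sigma$ this gives $(D-\sigma)\cdot\sigma\geq8$, whereas adjunction gives $2$. So $\Sigma=\sigma$ is a section.

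Every fiber has a non-exceptional component, since it is not negative definite. Computing $\rho(\bar Y)$ from the ruling and from $\rho(\bar X)=1$ shows that it has only one. In a reducible fiber this component is the only $(-1)$-curve, so it has multiplicity at least $2$ by $K_{\bar Y}\cdot F=-2$. Thus $\sigma$ meets an exceptional curve in each reducible fiber. It meets at most two, as the exceptional curves form chains.

(2) Contract $\Phi_i$ onto the component meeting $\sigma$, and reverse the process. Since $\Phi_i$ has at most one $(-1)$-curve, each center after the first lies on the newest curve, and $C_i$ is the last curve. A step preserves the chain unless its center lies on an inner component $A$ and is not a node. Consider the first such step. Then $A$ is exceptional and has three neighbors in $\bar Y$, so one of them is $C_i$. This forces all later centers to lie on $A$. The curves over the center then form a chain $[1,2,\dots,2]$ starting with $C_i$. Its $(-2)$-curves would resolve a Du Val point, so there are none, and we are in case (II).

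(3) The construction in (2) shows that $G_i$ has multiplicity one in its fiber. Contract the fibers of $T$ onto $G_1$ and $G_2$. Each step contracts an inner curve of the chain to a node. We reach a $\pp^1$-bundle in which $\sigma$ has image $\sigma_0$, say with $\sigma_0^2=-d$. The images of the members of $|-K_{\bar Y}|$ contain $\sigma_0$. Restricting to $\sigma_0$ gives
\[
9\leq h^0\bigl(\sigma_0+(d+2)F\bigr)\leq3+h^0\bigl(\pp^1,\oo(d+2)\bigr),
\]
so $d\geq3$. The bundle is therefore $\ff_d$, with negative section $\sigma_0$. Through any point off $\sigma_0$ passes a section $B$ disjoint from $\sigma_0$, and $B^2=d$. Then $\sigma_0+G_1+G_2+B$ is a toric boundary, and $T$ is obtained by blowing up fixed points on $\sigma_0$ and over it.
\end{proof}

\subsection{The triangle}

\begin{proposition}\label{prop:triangle}
Let $E\subset\bar Y$ be $\sigma$ or a component of a fiber $\Phi_i$ of type {\rm(I)}, and let $q\in E$ be a node of $Z+B$. For the flag $(E,q)$ there are a very ample divisor $H$ on $\bar X$ and a lattice triangle $\Pi$ with
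\[
\nu(H^0(\bar X,mH))=m\Pi\cap\zz^2\qquad\text{for all }m\geq1 .
\]
\end{proposition}

\begin{proof}
Let $b\in N$ generate the ray of $B$, so that $-b$ generates that of $\sigma$. The generators for $G_1$ and $G_2$ add up to $-(B^2)\,b$. So all rays of $Z$ lie in a strictly convex cone, in the order of the chain. Let $u_i$ generate the ray of $C_i$ in case (I), and that of the blown-up component in case (II). Then $u_1$ and $u_2$ lie on opposite sides of $\rr b$, and $-b$ is a positive combination of them. In case (II), the ray of $E$ lies strictly on the same side of $\rr u_i$ as $-b$. Hence the positive generator $\eta_i$ of $u_i^\perp$ has $n_i:=-b(\eta_i)>0$.

Fix $m\geq1$. Let $W$ be the span of the $\chi^p$ with $b(p)\geq-m$, and let $W_i=\{f\in W:\ord_{C_i}f\geq0\}$. The only curves of $\bar X$ that miss the torus are $B$, $C_1$ and $C_2$, so $H^0(\bar X,mB)=W_1\cap W_2$. Put
\[
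P_i=\begin{cases}\{u_i\geq0\}&\text{in case (I)},\\ \{b+n_iu_i\geq-m\}&\text{in case (II)},\end{cases}
\qquad \Pi_m=\{b\geq-m\}\cap P_1\cap P_2=m\Pi_1 .
\]
We have $\nu(W_i)\subset P_i$. Moreover, for each lattice point $p\in P_i$ with $b(p)\geq-m$ there is an element
\[
h_{i,p}=\chi^p+(\text{terms with smaller }b)\in W_i .
\]
Both facts are clear in case (I), and in case (II) they are Lemma~\ref{lem:cut} with $(\beta,c,a)=(b,-m,0)$. In particular $\nu(W_1\cap W_2)\subset\Pi_m$.

To obtain equality we count dimensions. Let $p\in\Pi_m$ be a lattice point. The set $\Pi_m$ meets the line $b=-m$, in the segment $u_1,u_2\geq0$. By convexity it meets each line $b=j$ with $-m\leq j\leq b(p)$. On such a line $P_1$ and $P_2$ cut out oppositely directed half-lines that overlap, so they cover it. By induction on $b$, using the elements $h_{i,p'}$, each element of $W$ supported in $\{b<b(p)\}$ is then a sum of elements of $W_1$ and $W_2$ supported in $\{b<b(p)\}$. Write $h_{1,p}-h_{2,p}=w_1-w_2$ in this way. Then
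\[
h_{1,p}-w_1=h_{2,p}-w_2\in W_1\cap W_2
\]
is $\chi^p$ plus terms with smaller $b$. These elements are linearly independent, so $h^0(\bar X,mB)\geq\#(\Pi_m\cap M)$. Hence $\nu(H^0(\bar X,mB))=\Pi_m\cap M$.

As these sets are finite, the rational polyhedron $\Pi_1$ is bounded. It contains the origin and a segment of the line $b=-1$, so it is a triangle. Since $\rho(\bar X)=1$, the divisor $B$ is ample, and we take a sufficiently divisible multiple for $H$.
\end{proof}

\section{Toric degenerations}\label{sec:toric}

We treat the two cases of Lemma~\ref{lem:contraction} in turn.

\subsection{Contractions to a singular point}

\begin{proposition}\label{prop:singular}
In case {\rm(ii)} of Lemma~\ref{lem:contraction}, $X$ degenerates to a toric surface of Picard rank two.
\end{proposition}

\begin{proof}
We first choose a flag $(E,q)$ over $Q$ that is allowed in Proposition~\ref{prop:triangle} and is also invariant for the local toric structure at $Q$. If the chain of $Q$ in $\bar Y$ contains $\sigma$, let $E=\sigma$. Otherwise it is the part of a fiber of type (I) beyond $C_i$, and we let $E=G_i$. If the chain has at least two curves, let $q$ be one of its nodes on $E$. If $E$ is its only curve, let $q\in E$ be a fixed point of the local structure. When $E=\sigma$ there is then no reducible fiber, and we choose $\Phi_1$ through $q$. When $E=G_i$, either $q\in C_i$ or we choose $B$ through $q$.

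Let $\tau$ be the cone of the local structure, and identify its character lattice with $\zz^2$ through $\nu$. For $a\geq0$ put $I_a=\{f\in\oo_{\bar X,Q}:\ord_\Gamma f\geq a\}$. We claim that there is a rational linear form $\ell$, positive on $\tau^\vee\setminus0$, with
\begin{equation}\label{eq:local}
\nu(I_a)=\{p\in\tau^\vee\cap\zz^2:\ell(p)\geq a\}.
\end{equation}
We may compute in the completion $\cc[[\tau^\vee\cap\zz^2]]$. If $\ord_\Gamma=\ord_{D_u}$, take $\ell=u$. Otherwise, since $u$ is interior to $\tau$, one edge generator $\beta$ of $\tau$ is negative on $\eta$ and the other is positive. Apply Lemma~\ref{lem:cut} with $c=0$. The elements $h_p$ are supported in $\tau^\vee$, so \eqref{eq:local} holds with $\ell=u+\beta/n$. It follows that $\dim\oo_{\bar X,Q}/I_a$ is the number of lattice points in the corner $\tau^\vee\cap\{\ell<a\}$.

Take $H$ and $\Pi$ from Proposition~\ref{prop:triangle}. Move $H$ in its linear system so that it misses $Q$; this translates $\Pi$. Then $V_m=H^0(\bar X,mH)$ is contained in $\oo_{\bar X,Q}$. Every element of $\oo_{\bar X,Q}$ is a quotient of two elements of some $V_m$, with a unit as denominator. Hence $\Pi$ has a vertex at the origin and spans the cone $\tau^\vee$.

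Choose $m,a>0$, with $a/m$ small, such that $L=m\psi^*H-a\Gamma$ is very ample and $\Pi'=m\Pi\cap\{\ell\geq a\}$ is a lattice quadrilateral obtained by removing the corner $\tau^\vee\cap\{\ell<a\}$. For $j\geq1$ we have
\[
H^0(X,jL)=V_{jm}\cap I_{ja}.
\]
The values of this space lie in $j\Pi'$. Its codimension in $V_{jm}$ is at most $\dim\oo_{\bar X,Q}/I_{ja}$, which is the number of lattice points removed from $jm\Pi$. So its values are all the lattice points of $j\Pi'$, and Theorem~\ref{thm:anderson} gives $X\degen X_{\Pi'}$.
\end{proof}

\subsection{Contractions to a smooth point}

\begin{proposition}\label{prop:smooth}
Let $\bar X$ satisfy {\rm(H)}, and let $Q$ be a smooth point with infinite $\Aut(\bar X)$-orbit. Then $\Bl_Q\bar X$ degenerates to a toric surface of Picard rank two.
\end{proposition}

\begin{proof}
Proposition~\ref{prop:triangle} with $E=\sigma$ and Theorem~\ref{thm:anderson} give a family $\bar X\degen\bar X_0$ over a curve $D$, where $\bar X_0$ is toric of Picard rank one. The orbit $O$ of $Q$ has positive dimension. Hence the closure of $O\times(D\setminus0)$ meets $\bar X_0$ in a set of positive dimension, which contains a smooth point $Q_0$. Choose a curve through $Q_0$ with general point in $O\times(D\setminus0)$. After a base change it becomes a section, and blowing it up gives $\Bl_Q\bar X\degen\Bl_{Q_0}\bar X_0$.

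By Lemma~\ref{lem:families}(2) it suffices to treat $\Bl_{Q_0}\bar X_0$. It is toric if $Q_0$ is a fixed point. If $Q_0$ is in the open orbit, a one-parameter subgroup moves it to a non-fixed point of a boundary curve, and we blow up this section. So assume that $Q_0$ is a non-fixed point of a boundary curve $D_u$, and choose any invariant flag. One of the other two ray generators, $\beta$, is negative on $\eta$, and the remaining one is positive. Let $H$ be an ample invariant divisor whose triangle $\Pi$ has its vertex between $u$ and $\beta$ at the origin. By Lemma~\ref{lem:cut}, the sections of $mH$ with multiplicity at least $a$ at $Q_0$ have as values the lattice points of $m\Pi\cap\{u+\beta/n\geq a\}$. For small $a/m>0$ this is a quadrilateral, and Theorem~\ref{thm:anderson} applies as before.
\end{proof}

\subsection{Proofs of the first two theorems}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
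If $X$ is toric, take the trivial family. Otherwise $X$ is singular, since a smooth rational surface of Picard rank two is toric. Apply Lemma~\ref{lem:contraction}. In case (i) the orbit of $Q$ is infinite, because $X$ is not of type $(\ddagger)$. So Proposition~\ref{prop:singular} or~\ref{prop:smooth} gives $X\degen X_0$ with $X_0$ toric and $\rho(X_0)=2$. The family is $\qq$-Gorenstein by Lemma~\ref{lem:families}(3), and this proves $(*)$.

The singular points of $X_0$ have $\qq$-Gorenstein deformations with only Wahl singularities, so they are T-singularities by openness of versality. Noether's formula, with $K^2=8$ and $\rho=2$, shows that they are Wahl.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exception}]
The $(-1)$-curve over $Q$ lies in the smooth locus of $X$. It deforms to the general fiber, so $k=1$. If $\bar X$ were toric, the torus would fix $Q$ and $X$ would be toric. So $\bar X$ is not toric, and it satisfies (H). It is a del Pezzo surface of degree $9$ with Wahl singularities, hence smoothable to $\pp^2$ \cite[Section~3]{HP10}.

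Use the notation of Proposition~\ref{prop:model}. Let $y$ be the fiber coordinate on $\ff_d\setminus\sigma_0$, the total space of $\oo_{\pp^1}(d)$, with $B=\{y=0\}$. The translations $y\mapsto y+s$, for $s\in H^0(\pp^1,\oo(d))$, are transitive on each fiber minus $\sigma_0$. They lift to $T$, since only nodes of the invariant chain are blown up. They multiply each character by a power of $1+s/y$. This function equals $1$ on $\sigma_0$, hence on every inner component of $Z$. So the translations fix the centers of $\bar Y\to T$, and they act on $\bar X$.

Consequently the smooth points of $\bar X$ on irreducible fibers have infinite orbits. Proposition~\ref{prop:smooth} and Lemma~\ref{lem:families}(3) give the last assertion. It also follows that $Q$ lies on some $C_i$ with $\Phi_i$ reducible. On the minimal resolution of $X$, the curve $C_i$ becomes a $(-2)$-curve that meets a Wahl chain. Its image in $X$ is therefore $K_X$-positive.
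\end{proof}

\section{A limit of $\ff_1$ with no toric degeneration}\label{sec:counter}

Nothing above depends on this section. Here we use the threefold minimal model program and the following classification.

\begin{theorem}[{\cite[Corollary~1.2 and Sections~1--3]{HP10}}]\label{thm:HP}
A surface with quotient singularities that has a smoothing to $\pp^2$ is a $\qq$-Gorenstein deformation of $\pp(a^2,b^2,c^2)$, where $a^2+b^2+c^2=3abc$. The singular points of this plane are Wahl points whose indices are those of $a,b,c$ that exceed $1$. Its $\qq$-Gorenstein deformation space is the product of the local ones. For a Wahl point of index $n$, the local versal family is $\{xw=z^n+t\}/\boldsymbol\mu_n$.
\end{theorem}

\subsection{The surface}
The Markov triples containing $2$ and $169$ are $(2,29,169)$ and $(2,169,985)$. They correspond to the pencil
\[
S_{\lambda,\mu}=\{xw=\lambda y^{985}+\mu z^{29}\}\subset\pp(4,29,985,28561),\qquad[\lambda:\mu]\in\pp^1 .
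\]
We recall the following from \cite[Sections~1 and~4]{HKW25}. The two special members are $S_{0,1}\cong\pp(2^2,29^2,169^2)$ and $S_{1,0}\cong\pp(2^2,169^2,985^2)$. The others become $\bar X=S_{1,1}$ after rescaling $y$ and $z$. The surface $\bar X$ is a non-toric degeneration of $\pp^2$, with two Wahl points, of indices $2$ and $169$. Its class group is $\zz\cdot\oo(1)$, and its Cox ring is $R=\cc[x,y,z,w]/(xw-y^{985}-z^{29})$.

The equations $x=w=0$ define a single point $Q\in\bar X$, at which $x$ and $w$ give local coordinates. Let $X=\Bl_Q\bar X$, with exceptional curve $\Gamma$, and let $\Gamma_1$ be the strict transform of the irreducible curve $\{x=0\}$. Blowing up a section through $Q$ in a smoothing of $\bar X$ gives a $W$-surface with central fiber $X$ and general fiber $\ff_1$. The surface $X$ is not toric, because $\bar X$ is not.

We have $-K_{\bar X}=\oo(1014)$ and $\oo(1)^2=1/114244$. Hence
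\[
\Gamma_1^2=\tfrac{16}{114244}-1<0,\qquad K_X\cdot\Gamma_1=1-\tfrac{4056}{114244}>0 .
\]
So $\Gamma$ and $\Gamma_1$ span the Mori cone of $X$, and only the ray of $\Gamma$ is $K_X$-negative.

\begin{lemma}\label{lem:fixed}
Every automorphism of $\bar X$ fixes $Q$.
\end{lemma}

\begin{proof}
It lifts to a graded automorphism of $R$. The solutions of $4i+29j=985$ in nonnegative integers have $i\geq7$. For degree reasons the lift is therefore given by
\[
x\mapsto c_1x,\qquad y\mapsto c_2y,\qquad z\mapsto c_3z+x^2f,\qquad w\mapsto w',
\]
with $c_i\in\cc^*$ and $f\in R$. The relation gives $c_1xw'\equiv c_2^{985}y^{985}+c_3^{29}z^{29}$ modulo $x^2$. Reducing modulo $x$ shows that $c_2^{985}=c_3^{29}=:c$. Thus $c_1xw'\equiv c\,xw$ modulo $x^2$, and $w'\in(x,w)$.
\end{proof}

\begin{remark}\label{rem:complement}
Every monomial of degree $1014$ other than $yz$ is divisible by $x^7$, and $yz$ does not vanish at $Q$. The members of $|-K_X|$ come from members of $|-K_{\bar X}|$ through $Q$, so they all contain $7\Gamma_1$. None of them is log canonical.
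\end{remark}

\subsection{The obstruction}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Suppose that $(*)$ holds, with toric central fiber $X_0$. Line bundles on $X_0$ extend, so $\rho(X_0)\leq2$. If $\rho(X_0)=1$, then $-K_{X_0}$ is ample, and hence so is $-K_X$, which is false. So $\rho(X_0)=2$. By Lemma~\ref{lem:families} we may assume that the family is an algebraic $\qq$-Gorenstein family $\cX\to D$, equal to $X\times D^*$ over $D^*=D\setminus0$.

\medskip\noindent\emph{Step 1: contracting $\Gamma$ in the family.}
The pair $(\cX,X_0)$ is plt by inversion of adjunction \cite[Theorem~5.50]{KM98}. Take a small $\qq$-factorialization $\cX_1\to\cX$ \cite[Corollary~1.4.3]{BCHM10}, and run the $K$-MMP of $\cX_1$ over $D$. It is also an MMP for $K$ plus the central fiber. So the pairs remain plt, and the central fibers remain normal with quotient singularities \cite[Proposition~5.51]{KM98}.

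The only $K$-negative contraction of $X$ is that of $\Gamma$, and an irreducible fiber cannot be contracted. Thus, after finitely many flips in the central fiber, we reach a divisorial contraction
\[
\cX\longleftarrow\cX_1\dashrightarrow\cX^+\longrightarrow\bar\cX .
\]
Its exceptional divisor $\mathcal E$ is the closure of $\Gamma\times D^*$. The model $\cX^+$ is determined by $\bar\cX$: it is the unique normal model whose only exceptional divisor is $\mathcal E$ and on which $-\mathcal E$ is relatively ample.

\medskip\noindent\emph{Step 2: identifying $\bar\cX$.}
The central fiber $S$ of $\bar\cX$ deforms to $\bar X$, so it has a smoothing to $\pp^2$ by openness of versality. By Theorem~\ref{thm:HP}, it is a deformation of some $\pp(a^2,b^2,c^2)$. A Wahl point either persists or is smoothed in a $\qq$-Gorenstein deformation. So $2$ and $169$ occur among $a,b,c$, and the plane is $S_{0,1}$ or $S_{1,0}$.

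The pencil is locally trivial at the points of indices $2$ and $169$. Near $S_{0,1}$, its chart $y=1$ is $\{xw=z^{29}+\lambda\}/\boldsymbol\mu_{29}$, the versal deformation of the third singular point. The same holds near $S_{1,0}$ in the chart $z=1$. By Theorem~\ref{thm:HP}, at these two members the pencil is versal among the $\qq$-Gorenstein deformations that keep the points of indices $2$ and $169$. By openness of versality this also holds at nearby members, which are isomorphic to $\bar X$.

It follows that $S$ is a member of the pencil. Moreover, over a disk around $0$, the family $\bar\cX$ is its pullback along a map $t\mapsto[\lambda(t):\mu(t)]$ with $\lambda\mu\neq0$ for $t\neq0$. By Lemma~\ref{lem:fixed}, the center of $\mathcal E$ meets every fiber with $t\neq0$ in the point $x=w=0$.

\medskip\noindent\emph{Step 3: $S$ is not toric.}
Suppose that $\lambda(0)=0$, and normalize $\mu=1$. The chart $y=1$ of $\bar\cX$ is the quotient of $U=\{xw=z^{29}+\lambda(t)\}$ by $\boldsymbol\mu_{29}$, which acts on $(x,w,z)$ with weights $(4,-4,-1)$. Let $U'$ be the blow-up of the ideal $(x,w)$. It is covered by the chart
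\[
x^2w_1=z^{29}+\lambda(t),\qquad w=xw_1,
\]
and the symmetric one. These hypersurfaces are smooth for $t\neq0$ and have reduced central fibers, so $U'$ is normal. Its exceptional divisor is a $\pp^1$-bundle over the curve $\{x=w=0\}\subset U$, and is relatively anti-ample. By the uniqueness in Step~1, $U'/\boldsymbol\mu_{29}$ is an open subset of $\cX^+$.

The central fiber $\{x^2w_1=z^{29}\}$ is singular along the line $x=z=0$. The group acts on $w_1$ with weight $-8$, so it acts freely at a general point of this line. Hence the central fiber of $\cX^+$ is singular along a curve, which contradicts its normality. The case $\mu(0)=0$ is identical, with $(y,985)$ in place of $(z,29)$.

\medskip\noindent\emph{Step 4: conclusion.}
We now have $\lambda(0)\mu(0)\neq0$. Rescaling $y$ and $z$ trivializes $\bar\cX$ and the center of $\mathcal E$ over a disk. So $\cX^+$ is the product of $X$ with that disk. Every curve in its central fiber moves to the nearby fibers, so $\cX^+$ has no small contraction of such a curve. Therefore there were no flips in Step~1, and $\cX_1=\cX$. This gives $X_0\cong X$, which is not toric, a contradiction.
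\end{proof}

\end{document}
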